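# The type D descent algebra rule by sorting integer vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron and van Willigenburg expressed multiplication in the descent algebra of type $D$ as a sum over "filled templates". We give a short proof of their rule from the definitions. A sorting bijection writes each product as a sum over signed rearrangements of one integer vector. The templates are the run-length encodings of these vectors, and the case distinctions record the sign of the first coordinate. Neither Solomon's theorem nor the rules of types $A$ and $B$ are assumed.

## 1. Previous work and what is new

Solomon [13] introduced the descent algebra of a finite Coxeter group and described its product using minimal double coset representatives. Matrix versions of his formula are due to Garsia–Remmel and Garsia–Reutenauer in type $A$ [7, 8], to F. and N. Bergeron in type $B$ [1], and to N. Bergeron and van Willigenburg in type $D$ [2]. The last is Theorem 1 below. It remains the reference for type $D$ in recent work such as [6]. There are two existing approaches to compare with.

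**Double cosets and graphs.** The article [2] prints no proof of the rule. It suggests a shuffle argument and refers to van Willigenburg's thesis [14], which contains the only complete proof I know of. The method is published for type $A$ in [15]. It combines Solomon's formula, his lemma on intersections of parabolic subgroups, an analysis of the ordered components of an intersection of graphs, and a parametrization of double cosets by matrices. My comparison rests on the accounts in [2] and [15]; I have not examined the text of the thesis.

**Faces.** Building on Tits's appendix to [13], Bidigare showed that the descent algebra is anti-isomorphic to the invariant part of the face semigroup algebra ([3]; see [5, Theorem 7]). This yields the type $A$ rule [10, §A.5]. In type $D$ one would also need a model of the faces and a count of pairs of faces. The model in [11] has three cases and identifies certain distinct ordered partitions. I know of no written derivation of the template rule along these lines.

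**What is new.** The contribution is the proof, which has two steps.

1. One sorting bijection proves the identity $B(a)B(c)=\sum_{b\in aW}B(Nc+b)$, in which the basis elements are indexed by integer vectors (§3).
2. Listing the nonzero terms of this sum gives the template rule (§4).

The only fact imported from Coxeter theory is the usual description of the descents of a signed permutation. There are no double cosets to parametrize, no subgroups or graphs to intersect, and no face complex to construct. The parity condition, the primes and the doubled terms all come from two tests on one sign.

The identity in step 1 is a coordinate form of Solomon's formula, and its ingredients have precedents. The vector $Nc+b$ represents Tits's product of two faces. Lexicographic tie-breaking is the idea behind Gessel's bipartite $P$-partitions [9] and their type $B$ analogue (see [12]). The simplification comes from working with an orbit of integer vectors throughout, so that the templates can be read directly from the terms of the sum.

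## 2. The rule

Fix $n\ge2$. Let $W=D_n$ be the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ such that $w(-i)=-w(i)$ and an even number of $w(1),\dots,w(n)$ are negative. The product is $(gh)(i)=g(h(i))$. The set $S$ of Coxeter generators consists of
$$s_{1'}=(-2,1)(-1,2),\qquad s_i=(i,i+1)(-i,-i-1)\quad(1\le i<n).$$

For $K\subseteq S$, let $\mathcal X_K\in\mathbb Q[W]$ be the sum of the minimal length left coset representatives of $\langle K\rangle$. These are the elements $w$ with $\ell(ws)>\ell(w)$ for all $s\in K$, and
$$\ell(ws_i)>\ell(w)\iff w(i)<w(i+1),\qquad \ell(ws_{1'})>\ell(w)\iff w(1)+w(2)>0. \tag{1}$$
See [4, §§2.4 and 8.2].

### Compositions

Let $C(n)$ be the disjoint union of four sets:

- $C_{<n}$, the compositions of the integers $0,1,\dots,n-2$;
- $C_1$, the compositions of $n$ with first part $1$;
- $C_n$ and $C_n'$, two copies of the set of compositions of $n$ with first part at least $2$.

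For $q=[q_1,\dots,q_u]\in C(n)$, put $q_0=n-(q_1+\dots+q_u)$. Put $e(q)=1$ if $q\in C_n'$, and $e(q)=0$ otherwise. Let $J(q)$ consist of all $s_m$ with $m\ge2$ and $m=q_0+\dots+q_i$ for some $0\le i<u$, together with
$$\varnothing,\quad\{s_{1'},s_1\},\quad\{s_{1'}\},\quad\{s_1\}\qquad\text{for } q\in C_{<n},\ C_1,\ C_n,\ C_n'\text{ respectively}.$$
Set $B_q=\mathcal X_{S\setminus J(q)}$.

A composition $r$ of $n$ is taken to lie in $C_1\cup C_n$ unless stated otherwise. We write $r'$ for its copy in $C_n'$ if $r_1\ge2$, and **we set $r'=r$ if $r_1=1$**. In both cases $J(r')$ is $J(r)$ with $s_1$ and $s_{1'}$ interchanged.

### Templates

Let $p=[p_1,\dots,p_v]$ and $q=[q_1,\dots,q_u]$ lie in $C(n)$. Let $T(p,q)$ be the set of arrays $t$ of nonnegative integers
$$z_{ij}\quad(0\le i\le u,\ 0\le j\le v),\qquad y_{ij}\quad(1\le i\le u,\ 1\le j\le v)$$
such that
$$\sum_i(y_{ij}+z_{ij})=p_j\quad(0\le j\le v),\qquad \sum_j(y_{ij}+z_{ij})=q_i\quad(0\le i\le u). \tag{2}$$
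Here $y_{ij}$ is read as $0$ if $i=0$ or $j=0$. Put $Y(t)=\sum y_{ij}$.

The *border sum* of $t$ is the sum of the $z_{ij}$ with $i=0$ or $j=0$. It vanishes exactly when $p_0=q_0=0$. In that case let
$$Z(p,q)=\{t\in T(p,q): Y(t)\equiv e(p)+e(q)\pmod 2\}.$$
Otherwise let $Z(p,q)=T(p,q)$.

The *reading word* $r(t)$ is formed from the list
$$z_{01},\dots,z_{0v},\quad\text{followed for }i=1,\dots,u\text{ by}\quad y_{iv},\dots,y_{i1},z_{i0},z_{i1},\dots,z_{iv}. \tag{3}$$
Delete the zeros, and put a part $1$ in front if $z_{00}=1$. Thus $r(t)$ is a composition of $n$ if $z_{00}\le1$, and lies in $C_{<n}$ if $z_{00}\ge2$.

**Theorem 1** (Bergeron–van Willigenburg [2, Theorem 1]). *For all $p,q\in C(n)$,*
$$B_pB_q=\sum_{t\in Z(p,q)}\widetilde B_t,$$
*where, with $r=r(t)$,*
$$\widetilde B_t=\begin{cases}
B_r & \text{if } q\in C_1\cup C_n,\\
B_{r'} & \text{if } q\in C_n',\\
B_{r'} & \text{if } q\in C_{<n},\ p\notin C_{<n}\text{ and } Y(t)+e(p)\text{ is odd},\\
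B_r+B_{r'} & \text{if } q\in C_{<n},\ p\in C_{<n}\text{ and } z_{00}=0,\\
B_r & \text{otherwise.}
\end{cases}$$

The five lines are cases 1–2, 3, 4(a), 4(b) and 4(c) of [2]. The convention $r'=r$ covers the subcases $r_1=1$ that are separated there. For example, the fourth line then reads $2B_r$.

## 3. Multiplying by sorting

For $x\in\mathbb Z^n$, put $x_{-i}=-x_i$. The group $W$ acts linearly on the right by $(xw)_i=x_{w(i)}$. Write $\vec w=(w(1),\dots,w(n))$, so that $w=gh$ implies $\vec w=\vec g\,h$. To the generators attach the *simple forms*
$$\alpha_{1'}(x)=x_2-x_{-1}=x_1+x_2,\qquad \alpha_i(x)=x_{i+1}-x_i.$$
Call $x$ *dominant* if all simple forms are nonnegative at $x$, that is, if
$$|x_1|\le x_2\le\dots\le x_n.$$
Call it *strictly dominant* if they are all positive.

**Sorting.** Any vector can be made dominant by an element of $W$: order its entries by absolute value, make entries $2,\dots,n$ nonnegative, and use the first sign to make the number of sign changes even. If the absolute values are distinct, every choice is forced and the result is strictly dominant. Moreover, $W$ preserves the multiset of absolute values and the product of the entries, and these data determine a dominant vector. Hence:

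- **(S1)** Each orbit contains exactly one dominant vector. Two vectors lie in the same orbit if and only if they have the same multiset of absolute values and the same product.
- **(S2)** If $|x_1|,\dots,|x_n|$ are distinct, then $xh^{-1}$ is strictly dominant for exactly one $h\in W$.

**Breaking ties.** Put $N=2n+1$. If $x,b\in\mathbb Z^n$ and the entries of $b$ lie in $[-n,n]$, then $|\alpha(b)|<N$ for every simple form $\alpha$. Therefore
$$\alpha(Nx+b)\text{ has the sign of }\alpha(x)\text{ if }\alpha(x)\ne0,\text{ and equals }\alpha(b)\text{ otherwise.} \tag{4}$$

For any $x\in\mathbb Z^n$ define
$$X(x)=\{w\in W: Nx+\vec w\text{ is strictly dominant}\},\qquad B(x)=\sum_{w\in X(x)}w.$$
By (4), $X(x)$ is empty unless $x$ is dominant. If $x$ is dominant, then (4) and (1) give $B(x)=\mathcal X_K$, where $K$ is the set of generators whose forms vanish at $x$.

**Lemma 2.** *Let $a,c\in\mathbb Z^n$, where $a$ is dominant with entries in $[-n,n]$. Then*
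$$B(a)B(c)=\sum_{b\in aW}B(Nc+b).$$

*Proof.* Fix $w\in W$. To each factorization $w=gh$ with $g\in X(a)$, attach the vector $b=ah$. Then
$$Nb+\vec w=(Na+\vec g)\,h. \tag{5}$$

Every $b\in aW$ arises exactly once. Indeed, reduction modulo $N$ shows that the entries of $Nb+\vec w$ have distinct absolute values. By (S2), exactly one $h$ makes $(Nb+\vec w)h^{-1}$ strictly dominant, and by (5) this $h$ is the only possibility. It does work: $g=wh^{-1}$ lies in $X(bh^{-1})$, so $bh^{-1}$ is dominant, and therefore $bh^{-1}=a$ by (S1).

It remains to show that $h\in X(c)$ if and only if $w\in X(Nc+b)$. Since $x=Na+\vec g$ is strictly dominant, $x_j-x_i$ has the sign of $j-i$ whenever $|i|\ne|j|$. So for each simple form $\alpha$, the number $\alpha(\vec h)$ has the same sign as $\alpha(xh)=\alpha(Nb+\vec w)$. By (4), both memberships now say that, for every $\alpha$, the first nonzero number among
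$$\alpha(c),\quad\alpha(b),\quad\alpha(\vec w)$$
is positive. Thus $w$ has the same coefficient on both sides. ∎

## 4. Proof of Theorem 1

Write $x'$ for $x$ with its first entry negated. This operation interchanges the values of $\alpha_1$ and $\alpha_{1'}$ and leaves the other forms unchanged. Call $d$ *sorted* if $0\le d_1\le\dots\le d_n$. The dominant vectors are exactly the vectors $d$ and $d'$ with $d$ sorted.

With exponents denoting repetition, put
$$c=(0^{q_0},1^{q_1},\dots,u^{q_u}).$$
Let $a_q=c'$ if $q\in C_n'$, and $a_q=c$ otherwise. For $q$ in $C_{<n}$, $C_1$, $C_n$, $C_n'$, this vector begins with $(0,0)$, $(1,2)$, $(1,1)$, $(-1,1)$ respectively. It is dominant, and the forms that are nonzero at it are exactly those of $J(q)$. Hence $B(a_q)=B_q$. Defining $a_p$ in the same way, Lemma 2 gives
$$B_pB_q=\sum_{b\in a_pW}B(Na_q+b). \tag{6}$$

### Templates are run lengths

Call $b$ a *signed rearrangement* if it has exactly $p_j$ entries of absolute value $j$, for $0\le j\le v$. Cut the positions $1,\dots,n$ into consecutive blocks $0,\dots,u$ of lengths $q_0,\dots,q_u$.

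In block $i$, the entries of $Nc+b$ lie in $[Ni-v,Ni+v]$. These intervals are disjoint and increase with $i$, and they are positive for $i\ge1$. So $Nc+b$ is sorted if and only if $b$ is weakly increasing on each block and nonnegative on block $0$. Equivalently, $b$ has the form
$$\begin{aligned}
\text{block }0:&\quad 0^{z_{00}},\,1^{z_{01}},\dots,v^{z_{0v}},\\
\text{block }i\ge1:&\quad(-v)^{y_{iv}},\dots,(-1)^{y_{i1}},\,0^{z_{i0}},\,1^{z_{i1}},\dots,v^{z_{iv}}.
\end{aligned}$$
The conditions on the exponents are exactly (2). So there is one such vector $b_t$ for each $t\in T(p,q)$. It has $Y(t)$ negative entries.

Put $d_t=Nc+b_t$ and $r=r(t)$. The vector $d_t$ consists of $z_{00}$ zeros followed by runs of equal positive entries. The lengths of these runs are the nonzero terms of (3).

The same simple forms vanish at $d_t$ and at $a_r$. If $z_{00}\ne1$, this is because the two vectors have their zeros and runs in the same positions. If $z_{00}=1$, they still have their runs in the same positions, and $\alpha_{1'}$ is positive at both. Consequently
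$$B(d_t)=B_r,\qquad\text{and}\qquad B(d_t')=B_{r'}\ \text{ when }z_{00}=0. \tag{7}$$

### Two tests on the first sign

The nonzero terms of (6) come from the signed rearrangements $b$ that pass the following two tests.

*Is $Na_q+b$ dominant?* This asks whether $Na_q+b$ or $(Na_q+b)'$ is sorted.

- If $q\in C_1\cup C_n$, then $a_q=c$ and the first entry of $Na_q+b$ is positive. The vectors that pass are the $b_t$.
- If $q\in C_n'$, then $Na_q+b=(Nc+b')'$ and its first entry is negative. The vectors that pass are the $b_t'$. Here $z_{00}=0$ because $q_0=0$.
- If $q\in C_{<n}$, then $a_q=c=c'$. The vectors that pass are the $b_t$ and the $b_t'$. We have $b_t=b_t'$ exactly when $z_{00}>0$.

In every case $Na_q+b$ equals $d_t$ for $b=b_t$, and equals $d_t'$ for $b=b_t'$. Taking absolute values of the entries recovers $d_t$, and hence $t$. So different templates never give the same $b$.

*Is $b$ in $a_pW$?* We apply (S1).

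- If $p_0>0$, every signed rearrangement passes, since its product is $0$.
- If $p_0=0$, then $b$ has no zero entry, and it passes exactly when its number of negative entries has the parity of $e(p)$. Thus $b_t$ passes exactly when $Y(t)+e(p)$ is even, and $b_t'$ passes exactly when it is odd.

By (7), the total contribution of $t\in T(p,q)$ to (6) is as follows.

| | $p_0>0$ | $p_0=0$, $Y(t)+e(p)$ even | $p_0=0$, $Y(t)+e(p)$ odd |
|---|:-:|:-:|:-:|
| $q\in C_1\cup C_n$ | $B_r$ | $B_r$ | $0$ |
| $q\in C_n'$ | $B_{r'}$ | $0$ | $B_{r'}$ |
| $q\in C_{<n}$, $z_{00}=0$ | $B_r+B_{r'}$ | $B_r$ | $B_{r'}$ |
| $q\in C_{<n}$, $z_{00}>0$ | $B_r$ | cannot occur | cannot occur |

The two zeros correspond exactly to the templates excluded from $Z(p,q)$. The remaining entries are the values of $\widetilde B_t$. This proves Theorem 1. ∎

**Example.** Take $n=4$, $p=[4]$ and $q=[2]$. Then $N=9$, $a_p=(1,1,1,1)$ and $a_q=(0,0,1,1)$. The orbit $a_pW$ consists of the vectors of signs with product $1$. The dominant vectors of the form $9a_q+b$ are
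$$(1,1,8,8),\qquad(1,1,10,10),\qquad(-1,1,8,10).$$
Hence $B_{[4]}B_{[2]}=2B_{[2,2]}+B_{[2,1,1]'}$, in agreement with Example 4 of [2].

## 5. The type B quotient

The same argument gives the other results of [2]. Let $\Sigma D_n$ be the descent algebra, with its standard basis $\{B_q\}$. Let $\Sigma B_m$ be the descent algebra of the group of all signed permutations of $m$ letters.

**Corollary 3** ([2, Corollary 1 and Theorem 2]). *The span $\mathcal I$ of the $B_q$ with $q\notin C_{<n}$ is a two-sided ideal, and $\Sigma D_n/\mathcal I\cong\Sigma B_{n-2}$.*

*Proof.* If $p_0=0$ or $q_0=0$, every template has $z_{00}=0$, so $B_pB_q\in\mathcal I$. Thus $\mathcal I$ is an ideal. For $p,q\in C_{<n}$, Theorem 1 gives
$$B_pB_q\equiv\sum_{t\in T(p,q),\ z_{00}\ge2}B_{r(t)}\pmod{\mathcal I}. \tag{8}$$

In type $B$, the form $\alpha_{1'}$ is replaced by $x\mapsto x_1$ [4, §8.1]. Dominant then means sorted, orbits are determined by absolute values alone, and (S2) holds when the absolute values are distinct and nonzero. The proof of Lemma 2 still applies, because the entries of $Nb+\vec w$ are nonzero modulo $N$, and $x_i$ has the sign of $i$ when $x$ is strictly dominant.

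The standard basis of $\Sigma B_{n-2}$ consists of the elements
$$A_q=B(0^{q_0-2},1^{q_1},\dots,u^{q_u}),\qquad q\in C_{<n},$$
formed in that group. By the run-length description in §4, $A_pA_q$ has one term $A_r$ for each template satisfying (2) with $p_0-2$ and $q_0-2$ in place of $p_0$ and $q_0$. Here $r$ is the list (3) without its zeros. This recovers the type $B$ rule of [1].

Adding $2$ to $z_{00}$ is a bijection from these templates to those in (8), and it preserves $r$. Hence $A_q\mapsto B_q+\mathcal I$ is an algebra isomorphism. ∎
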